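\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cnj}[thm]{Conjecture}
\newtheorem{qst}[thm]{Question}
\renewcommand{\refname}{Bibliography}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}
\title{On Kuperberg's conjecture relating packing and covering densities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Kuperberg's conjecture in the plane: uniformly over all convex disks, congruent copies can be packed with density close to 1 if and only if they can cover with density close to 1. We also prove the lattice version in every dimension, with the optimal exponent for passing from packings to coverings, and we show that no version of the conjecture holds uniformly in the dimension.
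\end{abstract}

\section{Introduction}

\subsection{Densities of packings and coverings}

Throughout, $C$ is a convex body in $\R^d$; for $d=2$ we call it a \emph{disk}. A family of congruent copies of $C$ is a \emph{packing} if their interiors are pairwise disjoint, and a \emph{covering} if their union is $\R^d$. The \emph{multiplicity} $m(x)$ of the family is the number of its members containing $x$. The upper and lower limits of the averages of $m$ over large balls centered at the origin are the \emph{upper} and \emph{lower densities} of the family.

We write $\delta(C)$ for the supremum of the upper densities of packings and $\theta(C)$ for the infimum of the lower densities of coverings. Allowing only translates of $C$ gives $\delta_T(C)$ and $\theta_T(C)$, and allowing only translates by the vectors of a lattice gives $\delta_L(C)$ and $\theta_L(C)$. Thus
$$\delta_L(C)\le\delta_T(C)\le\delta(C)\le 1\le\theta(C)\le\theta_T(C)\le\theta_L(C).$$

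By a standard compactness argument, each of the equalities $\delta(C)=1$ and $\theta(C)=1$ holds exactly when $C$ tiles the space. W.~Kuperberg conjectured that this equivalence is stable (see~\cite{BMP}, Section~1.10).

\begin{cnj}\label{Kup}
For every $d\ge2$ and $\e>0$ there is $\mu>0$ such that all convex bodies $C\subset\R^d$ satisfy
\begin{align*}
(1)\qquad \delta(C)\le1-\e\quad&\Longrightarrow\quad\theta(C)\ge1+\mu,\\
(2)\qquad \theta(C)\ge1+\e\quad&\Longrightarrow\quad\delta(C)\le1-\mu.
\end{align*}
\end{cnj}

Prosanov~\cite{Pr} proved the analogous statement for translates. For $0<\e\le d^{-d-1}$ his theorem gives
\begin{equation}\label{pros}
\begin{aligned}
\delta_T(C)>1-\e\quad&\Longrightarrow\quad\theta_T(C)<\big(1+\e^{\frac1{d+1}}\big)^{d+1},\\
\theta_T(C)<1+\e\quad&\Longrightarrow\quad\delta_T(C)>\big(1-\e^{\frac1{d+1}}\big)^{d+1}.
\end{aligned}
\end{equation}
The conjecture itself is of a different nature. The densities $\delta$ and $\theta$ are not affine invariant, so arbitrarily thin bodies must be considered, and two thin copies can cross each other with negligible overlap. Our main result removes the restriction to translates in the plane.

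\begin{thm}\label{plane}
Conjecture~\ref{Kup} is true for $d=2$.
\end{thm}

Two further problems were posed in~\cite{Pr}: to find a lattice analogue of~\eqref{pros}, and to decide whether $\mu$ can be chosen independently of $d$. The next two theorems answer them.

\begin{thm}\label{lattice}
Let $d\ge2$, $0<\e\le\frac12$, and let $C\subset\R^d$ be a convex body.
\vskip+0.2cm
(1) If $\delta_L(C)>1-\e$, then $\theta_L(C)<\big(1+\e^{1/d}\big)^d$.
\vskip+0.2cm
(2) If $\theta_L(C)<1+\e$, then $\delta_L(C)>\big(1-\e^{1/d}\big)^d$.
\vskip+0.2cm
(3) There is $c_d>0$ such that for every sufficiently small $\e$ some centrally symmetric convex body $C\subset\R^d$ has $\delta_L(C)>1-\e$ and $\theta_T(C)\ge1+c_d\e^{1/d}$.
\end{thm}

So the exponent in (1) is optimal in every dimension. Since $\delta_T=\delta_L$ for all disks~\cite{Ro51}, for $d=2$ this also improves the exponent $1/3$ in the first line of~\eqref{pros} to the optimal value $1/2$.

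\begin{thm}\label{high}
Let $d$ be sufficiently large.
\vskip+0.2cm
(1) There is a centrally symmetric convex body $C\subset\R^d$ with
$$\theta_L(C)\le1+0.995^d\qquad\text{and}\qquad\delta(C)\le0.995^d.$$

(2) For every $3\le\lambda\le d/10$ there is a centrally symmetric convex body $C\subset\R^d$ with
$$\delta_L(C)\ge1-2e^{-\lambda}\qquad\text{and}\qquad\theta(C)\ge\frac d{6\lambda}.$$
\end{thm}

Taking $\lambda=d/12$, we see that already for $\e=1/2$ the number $\mu$ must be exponentially small in $d$. This applies to each of the two implications, and to congruent, translative and lattice arrangements alike.

\subsection{Earlier results and remaining problems}

For centrally symmetric disks Ismailescu~\cite{Ism} proved that
$$1-\delta_L(C)\le\theta_L(C)-1\le1.25\sqrt{1-\delta_L(C)},$$
and his octagons show that the square root is needed. Other inequalities for this class appear in~\cite{IK} and, very recently, in~\cite{HI}. For such disks $\delta=\delta_L$ by a theorem of L.~Fejes T\'oth~\cite{FeT}, so implication (2) of the conjecture was known for them. The equality $\theta=\theta_L$ is still a conjecture because of crossing pairs (see~\cite{HI}). As far as we know, implication (1) is new even for centrally symmetric disks, and both implications are new for general disks.

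The greedy algorithm of~\cite{Pr} repairs a given arrangement. For Theorem~\ref{plane} we instead build a new one. We show that the surroundings of a typical copy converge to a tiling of a strip by sheared disks, we find an almost perfectly tiled quadrilateral in this strip, and we repeat it over the plane. Limits seen from a random root and the mass transport principle are borrowed from the theory of random graphs~\cite{BS,AL}.

Parts (1) and (2) of Theorem~\ref{lattice} are simple. They use the classical device of placing a small homothetic copy in a hole or in an overlap, as in~\cite{Ro,Pr}. The bodies in Theorem~\ref{high} are made from the Voronoi cell of a random lattice and a ball. In the plane, Kuperberg~\cite{Ku} used a hexagon and a circle in a similar way.

We do not prove Conjecture~\ref{Kup} for $d\ge3$. Our argument uses the fact that the limit tiling lies over an interval, whereas a stack of thin coins in $\R^3$ can have an arbitrary convex base. Also, the proof of Theorem~\ref{plane} gives no explicit value of $\mu$. For translates and $d\ge3$, the best exponent in the first line of~\eqref{pros} is now known to lie between $\frac1{d+1}$ and $\frac1d$, and we leave open the following question.

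\begin{qst}
For $d\ge3$, is there a constant $K_d$ such that every convex body $C\subset\R^d$ satisfies $\theta_T(C)-1\le K_d\,(1-\delta_T(C))^{1/d}$?
\end{qst}

\section{Proof of Theorem~\ref{plane}}

Let $C_n$ be disks with $\delta(C_n)\to1$ or $\theta(C_n)\to1$. It suffices to find a subsequence along which both densities tend to 1. We pass to subsequences without changing the notation.

\medskip
\textit{Normalization.} Make a diameter of $C_n$ horizontal, and scale $C_n$ so that the length $L_n$ of this diameter equals the area. Then $L_n\ge1$. Put
$$A_n(x,y)=(x/L_n,\,y),\qquad D_n=A_nC_n.$$
The disk $D_n$ has area 1. Its projection $I_n$ to the $x$-axis has length 1, and it has a horizontal chord of length 1. Hence its height is at most 2, its perimeter is at most 6, and its inradius is at least $1/6$. Place the origin at the center of a largest inscribed circle and put $\Box=[-\frac19,\frac19]^2$. Then $\Box\subset D_n\subset I_n\times[-2,2]$, and
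\begin{equation}\label{inner}
(1-t)D_n+t\,\Box\subset D_n\qquad(0\le t\le1).
\end{equation}
We may assume that $D_n$ converges to a disk $D$, with projection $I$.

If $L_n$ is bounded, we may assume that $C_n$ converges to a disk $C$. Then $t_n^{-1}C\subset C_n\subset t_nC$ with $t_n\to1$, so $\delta(C_n)\to\delta(C)$ and $\theta(C_n)\to\theta(C)$. One of the two limits equals 1, hence so does the other. From now on we assume that $L_n\to\infty$.

Take an almost optimal packing or covering by copies of $C_n$, cut out the part corresponding to a suitable large square, and repeat it periodically. We get a periodic family in which the mean value of $|m-1|$ is at most $\e_n$, where $0<\e_n\to0$. Delete all members of which more than the fraction $\sqrt{\e_n}$ is covered by other members. Since $m\le2|m-1|$ wherever $m\ge2$, the deleted members have density at most $2\sqrt{\e_n}$. With $\eta_n=\e_n+2\sqrt{\e_n}\to0$, the remaining family $\F_n$ has two properties:
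\begin{itemize}
\item[(a)] the mean value of $|m-1|$ is at most $\eta_n$;
\item[(b)] at most the fraction $\eta_n$ of each member is covered by other members.
\end{itemize}
A \emph{random member} of $\F_n$ is chosen uniformly modulo the periods.

For each $K\in\F_n$ fix an isometry $g_K$ with $K=g_KC_n$, compatibly with the periods. The \emph{chart} of $K$ is the map $\phi_K=A_ng_K^{-1}$. It sends $K$ to $D_n$ and divides areas by $L_n$. In this chart another member $K'$ is the image of $D_n$ under the \emph{transition map} $\phi_K\phi_{K'}^{-1}$. The linear part of this map is $M\cdot{\rm diag}(1,\pm1)$, where
\begin{equation}\label{M}
M=\begin{pmatrix}\cos\psi&-L_n^{-1}\sin\psi\\ L_n\sin\psi&\cos\psi\end{pmatrix}
\end{equation}
for some angle $\psi$. We call $K'$ an \emph{$S$-neighbor} of $K$ if all six coefficients of the transition map are at most $S$ in absolute value. By (b), for large $n$ the number of $S$-neighbors is bounded in terms of $S$.

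The first lemma says that a typical member is flanked by almost parallel ones.

\begin{lm}\label{parallel}
For all $R\ge1$ and $0<\tau<1$ there is $S$ such that for large $n$ a random member $K\in\F_n$ has the following property with probability at least $1-\tau$. In the chart of $K$, the $S$-neighbors of $K$ cover $I_n\times[-R,R]$ up to a set of area at most $\tau$.
\end{lm}

\begin{proof}
Put $\kappa=\tau/(8R)$ and $W=(1-\kappa)I_n\times[-R,R]$. The rest of the rectangle has area $\tau/4$. By~\eqref{inner}, for every $x\in(1-\kappa)I_n$ there is a point $q_x$ with abscissa $x$ such that
\begin{equation}\label{square}
q_x+\kappa\,\Box\subset D_n.
\end{equation}
Fix a small $\beta>0$, to be specified below, and call $g_K((1-\beta)C_n)$ the \emph{core} of $K$. Let $Z$ be the set of points lying in no core. By (a), its density is at most $\eta_n+2\beta(1+\eta_n)$, which is less than $3\beta$ for large $n$.

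First we show that $\phi_K(Z)$ usually takes up little of $W$. Let $f(z)$ be the fraction occupied by $Z$ in the circular disk with center $z$ and radius $r=R+3$. Since $mf\le f+|m-1|$, for large $n$ we have
$$\E\,\frac1{L_n}\int_Kf\le\frac{3\beta+\eta_n}{1-\eta_n}\le4\beta.$$
If $\phi_K(p)\in W$, then by~\eqref{square} the member $K$ contains a circular disk of radius $\kappa/9$ whose center is within distance $R+2$ of $p$. Fubini's theorem therefore gives
$$\frac1{L_n}\int_Kf\ge\Big(\frac\kappa{9r}\Big)^2\vol\big(\phi_K(Z)\cap W\big).$$
Choose $\beta$ so that $4\beta(9r/\kappa)^2\le\tau^2/4$. By Markov's inequality, with probability at least $1-\tau$ we have $\vol(\phi_K(Z)\cap W)\le\tau/4$.

Now fix any $K$ and work in its chart. For another member $K'$ put $\sigma=L_n|\sin\psi|$, with $\psi$ as in~\eqref{M}. Call $K'$ \emph{steep} if
$$\sigma\ge\max\{1+9(R+2)/\beta,\ 9(R+3)/\kappa\}.$$
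We claim that the cores of steep members cover only $o(1)$ of the area of $W$.

Suppose that a point $p\in W$ with abscissa $x$ lies in the core of a steep member $K'$. By~\eqref{inner}, $K'$ contains the parallelogram $p+\beta M\Box$. If $|h|\le R+2$, then $|h|\le\beta(\sigma-1)/9$, and the section of this parallelogram at height $h$ relative to $p$ consists of the points with abscissas
$$x+\frac{h\cos\psi-b}{L_n\sin\psi},\qquad|b|\le\frac\beta9.$$
This section has length $2\beta/(9\sigma)$. It lies within horizontal distance $\xi=(R+3)/\sigma$ of $x$, and $\xi\le\kappa/9$. Apply this at all heights met by the square~\eqref{square}. We find that $K'$ covers a part of $D_n$ that lies over $[x-\xi,x+\xi]$ and has area at least $4\kappa\beta/(81\sigma)$.

Let $w(t)$ be the length of the part of the vertical chord of $D_n$ over $t$ that is covered by other members. We have shown that the average of $w$ over some interval centered at $x$ is at least
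$$\nu=\frac{2\kappa\beta}{81(R+3)},$$
a number independent of $\sigma$ and $n$. By (b), $\int w\le\eta_n$. By the Hardy--Littlewood maximal inequality, the set of such $x$ has measure at most $3\eta_n/\nu$. Hence the cores of steep members cover a part of $W$ of area at most $6R\eta_n/\nu$, which is less than $\tau/4$ for large $n$.

Every remaining point of $W$ lies in a member that is not steep. Such a member is an $S$-neighbor of $K$, with $S$ depending only on $R$ and $\tau$.
\end{proof}

\textit{The limit tiling.} Let $G$ be the group of maps
$$(x,y)\mapsto(\pm x+a,\ \pm y+sx+b),\qquad a,b,s\in\R,$$
with independent signs. By~\eqref{M}, $G$ is exactly the set of limits of convergent sequences $A_ng_nA_n^{-1}$ in which the $g_n$ are isometries. Its elements preserve areas, differences of abscissas up to sign, and lengths of vertical segments.

\begin{lm}\label{limit}
There is a random discrete set $\Gamma\subset G$, containing the identity, with the following properties.

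(i) Almost surely the disks $\gamma D$, $\gamma\in\Gamma$, have disjoint interiors, and they cover each of the vertical strips $\gamma(I\times\R)$, $\gamma\in\Gamma$, up to a null set.

(ii) Every nonnegative Borel function $F$ satisfies
\begin{equation}\label{mtp}
\E\sum_{\gamma\in\Gamma}F(\Gamma,\gamma)=\E\sum_{\gamma\in\Gamma}F(\gamma^{-1}\Gamma,\gamma^{-1}).
\end{equation}
\end{lm}

\begin{proof}
For a random $K\in\F_n$ put $\Gamma_n=\{\phi_K\phi_{K'}^{-1}:K'\in\F_n\}$. This is a subset of the group of affine maps with determinant $\pm1$. By (b), there is an open neighborhood $O$ of the identity such that, for large $n$, distinct $\gamma,\gamma'\in\Gamma_n$ satisfy $\gamma^{-1}\gamma'\notin O$. The sets that have this separation property and contain the identity form a compact metrizable space in the Chabauty topology, that is, under pointwise convergence within bounded regions. So we may assume that $\Gamma_n$ converges in distribution to some $\Gamma$. By Skorokhod's theorem we may even assume that $\Gamma_n\to\Gamma$ almost surely.

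Then $\Gamma\subset G$, and by (b) the disks $\gamma D$ have disjoint interiors.

For $\Gamma_n$ the identity~\eqref{mtp} is a double count of the ordered pairs $(K,K')$ modulo the periods. If $F$ is continuous with compact support, the separation property makes both sums bounded continuous functions of the set, so~\eqref{mtp} passes to the limit. Each side of~\eqref{mtp} is the integral of $F$ against a Radon measure on the space of pairs $(\Gamma,\gamma)$ with $\gamma\in\Gamma$. These two measures therefore coincide, which proves (ii).

With probability at least $1-\tau$ the property in Lemma~\ref{parallel} holds for infinitely many $n$. In that case the disks $\gamma D$ cover $I\times[-R,R]$ up to area $\tau$. As $R$ and $\tau$ are arbitrary, $I\times\R$ is almost surely covered up to a null set. Now let $F(\Gamma,\gamma)$ be the indicator of the event that this fails for $\Gamma$. The left side of~\eqref{mtp} is zero, and the right side is the expected number of strips $\gamma(I\times\R)$ that are not covered up to a null set. This proves (i).
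\end{proof}

We call the disks $\gamma D$, $\gamma\in\Gamma$, \emph{tiles}, and $D$ the \emph{root}. Identity~\eqref{mtp} is the mass transport principle: if the tiles send mass to each other by a $G$-invariant rule, then on average the root receives as much as it sends.

\begin{lm}\label{quad}
For every $0<\beta<\frac1{10}$ there are $\gamma_1,\dots,\gamma_k\in G$ and convex polygons $Q'$, $Q''$, each with at most four sides, such that
\begin{itemize}
\item the disks $\gamma_iD$ have disjoint interiors and cover $Q'$;
\item the disks $\gamma_i((1-\beta)D)$ lie in $Q''$;
\item $\vol(Q')\ge(1-3\beta)\vol(Q'')$.
\end{itemize}
\end{lm}

\begin{proof}
For a tile $T=\gamma D$, let $I(T)$ be its projection to the $x$-axis, and let $\ell_T$ be the affine function whose graph is the image of the $x$-axis under $\gamma$. Then $|y-\ell_T(x)|\le2$ on $T$. Consider the union of the interiors of all the intervals $I(T')$, and let $U(T)$ be its component containing the interior of $I(T)$. By Lemma~\ref{limit}, the tiles cover $U(T)\times\R$ up to a null set.

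Put $N=1+2/\beta$. Let $J(T)$ be the compact interval consisting of the points at distance at least $\beta/9$ from $\R\setminus U(T)$ and at distance at most $N+2$ from $I(T)$. For a positive integer $S$, call $T$ an \emph{$S$-barrier} if for every $x\in J(T)$ there is a tile $T'$ with
\begin{equation}\label{barrier}
[x-1/S,\,x+1/S]\subset I(T')\qquad\text{and}\qquad|\ell_{T'}-\ell_T|\le S\ \text{ on }I(T').
\end{equation}
This notion is $G$-invariant. Since $J(T)$ is a compact subset of $U(T)$, every tile is an $S$-barrier for some $S$.

\medskip
\textit{Step 1: barriers recur.} Fix $S$. Say that an $S$-barrier $T'$ \emph{accompanies} an $S$-barrier $T$ if $U(T')=U(T)$ and the distance between $I(T')$ and $I(T)$ is at most 1. Call $T$ \emph{lonely} if the number $k(T)$ of barriers accompanying it, including $T$ itself, is finite.

Let each tile divide a unit mass equally among the lonely barriers whose projections have an interior point in common with its own projection, if there are any. If $T$ is one of these barriers, then all of them accompany $T$. So the rule makes sense, and $T$ gets at least $1/k(T)$. Infinitely many tiles are needed to cover the vertical strip over $I(T)$, so a lonely barrier receives infinite mass. By~\eqref{mtp}, almost surely the root is not a lonely $S$-barrier for any $S$.

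We may thus fix a realization of $\Gamma$ satisfying (i), and a number $S$, such that the root is an $S$-barrier accompanied by infinitely many $S$-barriers $T_1,T_2,\dots$. Put
$$J=J(D)\cap[-N,N],\qquad J'=J\cap[-N+1,N-1].$$
Then $J\subset J(T_j)$ for all $j$. The interval $J$ contains $(1-\beta)I$, and in particular it contains 0. If $J'\ne J$, then $J$ has length $|J|\ge N-1=2/\beta$. So in all cases $|J\setminus J'|\le\beta|J|$. A bounded region contains only finitely many tiles, and therefore the functions $h_j=\ell_{T_j}-\ell_D$ satisfy
\begin{equation}\label{far}
\max_J|h_j|\to\infty.
\end{equation}

\textit{Step 2: barriers cannot be crossed.} Two distinct tiles are weakly separated by a line. Hence they cannot contain two nonparallel segments that meet at a point interior to both.

Let $T$ be $D$ or one of the $T_j$, and put $H=(S+2)^2$. We claim:
\begin{quote}
$(*)$ no tile contains two points over $J$ such that one satisfies $y\ge\ell_T(x)+H$ and the other satisfies $y\le\ell_T(x)-H$.
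\end{quote}
Suppose otherwise. The segment joining the two points has horizontal extent at most 1, and it meets the graph of $\ell_T$ over some $x_0\in J$. It passes through the band $|y-\ell_T(x)|\le S+2$ from bottom to top, and inside the band it stays within horizontal distance $(S+2)/(2H)<1/S$ of $x_0$. The tile $T'$ given by~\eqref{barrier} for $x_0$ lies in this band and contains a segment joining the vertical lines $x=x_0\pm1/S$. These two segments cross and belong to distinct tiles, a contradiction.

Next, for large $j$ the function $h_j$ has no zero in $J$. Indeed, suppose that $h_j(x_0)=0$ with $x_0\in J$. By~\eqref{far}, for large $j$ the values of $h_j$ at $x_0\pm1/S$ have opposite signs and exceed $2S+4$ in absolute value. The tiles given by~\eqref{barrier} at $x_0$ for $D$ and for $T_j$ are then distinct. Each of them contains a segment joining the lines $x=x_0\pm1/S$, and the endpoints of these segments come in opposite orders on the two lines. So the segments cross, which is impossible.

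\medskip
\textit{Step 3: the polygons.} Take $j$ large. Denote $\ell_D$ and $\ell_{T_j}$ by $\ell^-$ and $\ell^+$, in such a way that $h=\ell^+-\ell^-$ is positive on $J$. Put
\begin{align*}
Q'&=\{(x,y):x\in J',\ \ell^-(x)+H\le y\le\ell^+(x)-H\},\\
Q''&=\{(x,y):x\in J,\ \ell^-(x)-H\le y\le\ell^+(x)+H\}.
\end{align*}
Since $h$ is affine and positive, $\int_Jh\ge\frac12|J|\max_Jh$. Consequently
$$\vol(Q')\ge(1-2\beta)\int_Jh-2H|J|,\qquad\vol(Q'')=\int_Jh+2H|J|.$$
By~\eqref{far}, for large $j$ we obtain $\vol(Q')\ge(1-3\beta)\vol(Q'')$.

Let $\gamma D$ be a tile meeting $Q'$. Its projection lies in $[-N,N]$ and in the closure of $U(D)$. Since $[-\frac19,\frac19]\subset I$, the smaller disk $\gamma((1-\beta)D)$ projects into $J$. By $(*)$, applied to both barriers, this smaller disk lies in $Q''$. In particular, only finitely many tiles meet $Q'$. They are closed and cover $Q'$ up to a null set, so they cover all of $Q'$.
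\end{proof}

\textit{End of the proof.} Fix $\beta$ and apply Lemma~\ref{quad}. As $\vol(D)=1$, we have
$$\vol(Q')\le k\le(1-\beta)^{-2}\vol(Q'').$$
Choose isometries $g_{i,n}$ such that $\gamma_{i,n}=A_ng_{i,n}A_n^{-1}$ converges to $\gamma_i$. For large $n$ and all $i\le k$,
$$\gamma_iD\subset\gamma_{i,n}((1+\beta)D_n),\qquad\gamma_{i,n}((1-2\beta)D_n)\subset\gamma_i((1-\beta)D).$$
Apply $A_n^{-1}$ to these inclusions. We see that $k$ congruent copies of $(1+\beta)C_n$ cover $A_n^{-1}Q'$, and that $k$ congruent copies of $(1-2\beta)C_n$ can be packed in $A_n^{-1}Q''$. Every triangle and every quadrilateral tiles the plane by congruent copies. Therefore, for large $n$,
\begin{gather*}
\theta(C_n)\le\frac{(1+\beta)^2k}{\vol(Q')}\le\frac{(1+\beta)^2}{(1-\beta)^2(1-3\beta)},\\
\delta(C_n)\ge\frac{(1-2\beta)^2k}{\vol(Q'')}\ge(1-2\beta)^2(1-3\beta).
\end{gather*}
Since $\beta$ is arbitrary, both densities tend to 1. \qed

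\section{Proof of Theorem~\ref{lattice}}

In the first two parts we place the origin in the interior of $C$ and scale so that the lattice $\Lambda$ has determinant 1. The density of $C+\Lambda$ is then $\rho=\vol(C)$.

\medskip
\textit{Proof of (1).} Let $C+\Lambda$ be a packing with $\rho>1-\e\ge\frac12$, and take any $\alpha<1$ with $\alpha^d\rho>1-\rho$. Suppose that some point $y$ is not covered by $(1+\alpha)C+\Lambda$. Then $y-\alpha C$ is disjoint from $C+\Lambda$. The lattice translates of $y-\alpha C$ form a packing, because those of $-C$ do. This gives $\rho+\alpha^d\rho\le1$, a contradiction. Hence $\theta_L(C)\le(1+\alpha)^d\rho$. Taking the infimum over $\alpha$, we get
$$\theta_L(C)\le\big(\rho^{1/d}+(1-\rho)^{1/d}\big)^d<\big(1+\e^{1/d}\big)^d.$$
\qed

\textit{Proof of (2).} Let $C+\Lambda$ be a covering with $\rho<1+\e$, and take any $\alpha<1$ with $\alpha^d\rho>\rho-1$. Suppose that $(1-\alpha)C$ and $(1-\alpha)C+v$ share a point $y$ for some nonzero $v\in\Lambda$. Then $y+\alpha C\subset C\cap(C+v)$. For $z\in C$, the last of the points $z,z-v,z-2v,\dots$ that lies in $C$ does not lie in $C+v$. So $C\setminus(C+v)$ meets every coset of $\Lambda$. This gives $\rho-\alpha^d\rho\ge1$, a contradiction. Hence $\delta_L(C)\ge(1-\alpha)^d\rho$, and
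$$\delta_L(C)\ge\big(\rho^{1/d}-(\rho-1)^{1/d}\big)^d>\big(1-\e^{1/d}\big)^d.$$
\qed

\textit{Proof of (3).} Let $P$ be the permutohedron, the Voronoi cell of the lattice $\Lambda=A_d^*$ (see~\cite{CS}, Chapter~21). We use the following standard facts. At every vertex of the tiling $P+\Lambda$ exactly $d+1$ tiles meet; their centers form a simplex, and every two of them share a facet. The facets of $P$ correspond to the nonempty proper subsets $X\subset\{0,\dots,d\}$. Their outer normals are the orthogonal projections of the indicator vectors of these subsets to the hyperplane of zero coordinate sum, and adjacent facets correspond to nested subsets. For $X\subset Y$ the scalar product of the normals is $|X|(1-\frac{|Y|}{d+1})>0$. Thus all dihedral angles of $P$ are obtuse.

It follows that every tiling by translates of $P$ is a translate of $P+\Lambda$. Indeed, suppose that two tiles meet in a $(d-1)$-dimensional set which is not a common facet. Then a $(d-2)$-face of one of them meets the relative interior of a facet of the other in a $(d-2)$-dimensional set. At a generic point of this set the two tiles leave an acute angle free, and no further tile fits there. So the tiling is facet-to-facet, and each tile determines its neighbors.

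For a vertex $q$ of $P$, let $b_q$ be the sum of the centers of the other $d$ tiles at $q$. These centers are outer normals of the facets of $P$ at $q$. For small $t>0$ put
$$C_t=\{x\in P:\la x-q,b_q\ra\le-t\ \text{ for all vertices }q\}.$$
This centrally symmetric body is obtained by cutting a simplex of volume $O(t^d)$ off each vertex. Hence $\delta_L(C_t)\ge1-O(t^d)$, and it remains to show that $\theta_T(C_t)\ge1+ct$ for some $c>0$ and all small $t$.

Suppose not. Then along some sequence $t\to0$ there are periodic translative coverings by $C_t$ of density $1+o(t)$. By averaging, each of them contains a ball in which $\int(m-1)=o(t)$, with the radii of these balls tending slowly to infinity. Move the centers of the balls to the origin. A subsequence of the coverings then converges to a tiling by translates of $P$, which is a translate of $P+\Lambda$. After one more translation the origin is a vertex of this tiling. Let $a_0,\dots,a_d$ be the centers of the tiles containing it, and let $C_t+a_i+u_i$, with $u_i\to0$, be the corresponding members of the covering.

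Put $b_i=\sum_j(a_j-a_i)$. By the definition of $C_t$,
$$C_t+a_i+u_i\subset\{p:\la p-u_i,b_i\ra\le-t\}.$$
The vectors $b_i$ span $\R^d$, and their only linear relation is $\sum b_i=0$. So there is a unique point $p$ such that
$$\la p-u_i,b_i\ra=-\frac1{d+1}\sum_k\la u_k,b_k\ra\qquad\text{for all }i,$$
and $p\to0$. For small $t$ this point must be covered by one of our $d+1$ members. Therefore
$$\sum_{i<j}\la u_i-u_j,a_j-a_i\ra=\sum_k\la u_k,b_k\ra\ge(d+1)t,$$
and some pair satisfies $\la u_i-u_j,a_j-a_i\ra\ge2t/d$. In a fixed neighborhood of the center of the common facet of $P+a_i$ and $P+a_j$, the two corresponding members coincide with the half-spaces
$$\la x-u_i,a_j-a_i\ra\le0\qquad\text{and}\qquad\la x-u_j,a_j-a_i\ra\ge0.$$
So they overlap in volume at least $c't$, where $c'>0$ is independent of $t$. This contradicts $\int(m-1)=o(t)$. \qed

\section{Proof of Theorem~\ref{high}}

Let $B(r)$ be the ball of radius $r$ centered at the origin. Let $\Lambda$ be a Haar random lattice of determinant 1 in $\R^d$, and let $V$ be its Voronoi cell. We need the following known results.

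\begin{itemize}
\item[(A)] (Siegel~\cite{Si}.) For integrable $f$ we have $\E\sum_{v\in\Lambda\setminus\{0\}}f(v)=\int f$.
\item[(B)] (Rogers~\cite{Ro58}; see also~\cite{ORW}, Section~2.2.) Put $\eta=\frac d4\ln\frac{27}{16}-3\ln d$. If a Borel set $X$ has volume $\lambda\le\eta$, then the expected density of the complement of $X+\Lambda$ is $e^{-\lambda}+O(e^{-\eta})$, with an absolute implied constant.
\item[(C)] (Ordentlich, Regev and Weiss~\cite{ORW}, Theorem~1.2.) There is an absolute constant $c$ such that, with probability tending to 1 as $d\to\infty$, the $\Lambda$-translates of a ball of volume $cd^3$ cover $\R^d$.
\item[(D)] (Kabatiansky and Levenshtein~\cite{KL}; Coxeter, Few and Rogers~\cite{CFR}.) We have $\delta(B(1))\le2^{-(0.599+o(1))d}$ and $\theta(B(1))\ge(e^{-3/2}+o(1))d$. In particular, $\delta(B(1))\le0.661^d$ and $\theta(B(1))\ge d/5$ for large $d$.
\end{itemize}

\textit{Proof of (1).} Define $r$ and $\kappa$ by $\vol(B(r))=1$ and $\vol(B(\kappa r))=cd^3$. Then $\kappa>1$ and $\kappa\to1$. By (C), with probability tending to 1 we have $V\subset B(\kappa r)$. Assume this, and put
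$$C={\rm conv}\big(V\cup B(2r/3)\big)\subset B(\kappa r).$$
Since $C\supset V$, the family $C+\Lambda$ is a covering, and $\theta_L(C)\le\vol(C)$.

If $x\in C\setminus V$, then $\la x,v\ra>|v|^2/2$ for some nonzero $v\in\Lambda$. Necessarily $|v|<4r/3$, since otherwise the half-space $\la\cdot,v\ra\le|v|^2/2$ would contain both $V$ and $B(2r/3)$. Moreover,
$$|x-v/2|^2=|x|^2-\la x,v\ra+|v|^2/4\le\kappa^2r^2-|v|^2/4.$$
Adding up the volumes of the corresponding balls, we get
$$\vol(C)-1\le\Sigma:=\sum_{v\in\Lambda,\ 0<|v|<4r/3}\Big(\kappa^2-\frac{|v|^2}{4r^2}\Big)^{d/2}.$$
The function $4s^2(\kappa^2-s^2)$ increases on $[0,\frac23]$, and its value at $\frac23$ is $\frac{80}{81}+o(1)$. By (A), with the substitution $|v|=2rs$,
$$\E\,\Sigma=\int_0^{2/3}d\,2^ds^{d-1}(\kappa^2-s^2)^{d/2}\,{\rm d}s\le\Big(\sqrt{80/81}+o(1)\Big)^d.$$
Since $\sqrt{80/81}<0.994$, Markov's inequality shows that $\Sigma\le0.995^d$ with probability tending to 1. Fix a lattice for which both events hold. Then $\theta_L(C)\le\vol(C)\le1+0.995^d$.

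Every congruent copy of $C$ contains a ball of radius $2r/3$. So a packing of copies of $C$ yields a packing of such balls, and by (D),
$$\delta(C)\le\delta(B(1))\,\frac{\vol(C)}{(2/3)^d}\le2\,(1.5\cdot0.661)^d\le0.995^d$$
for large $d$. \qed

\medskip
\textit{Proof of (2).} Let $B$ be the ball of volume $\lambda$ centered at the origin. As $\frac14\ln\frac{27}{16}>0.13$, for large $d$ statement (B) gives a lattice $\Lambda$ for which the complement of $B+\Lambda$ has density at most $2e^{-\lambda}$. Put $C=V\cap B$.

A point is covered by $B+\Lambda$ exactly when it is covered by the translate centered at a nearest lattice point. Thus $C+\Lambda$ has the same union as $B+\Lambda$. It is also a packing, so
$$\delta_L(C)\ge\vol(C)\ge1-2e^{-\lambda}\ge0.9.$$
On the other hand, every congruent copy of $C$ lies in a translate of $B$. By (D),
$$\theta(C)\ge\theta(B)\,\frac{\vol(C)}\lambda\ge\frac d5\cdot\frac{0.9}\lambda\ge\frac d{6\lambda}.$$
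\qed

\end{document}
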